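\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Rex}{\mathrm{Rex}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
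\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{{\bf Fiber functors for symmetric tensor $2$-categories over an algebraically closed field of positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Deligne [De], a symmetric tensor category of moderate growth over an algebraically closed field of characteristic $0$ has a unique fiber functor to the category $\sVec$ of supervector spaces. Johnson-Freyd [J] read this as saying that $\sVec$ is the algebraic closure of the ground field among categories, which raises the problem of finding the closure among $2$-categories. In characteristic $0$, D\'ecoppet and Yu [DY] proved that every symmetric fusion $2$-category $\cS$ has a fiber $2$-functor to $2\sVec$. Their proof applies Deligne's theorem to the category $\Omega\cS$ of endomorphisms of the unit object, and passes to modules over a separable algebra. It then uses the theorem of Johnson-Freyd and Yu [JY] that the simple objects of the resulting $2$-category are invertible.

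In characteristic $p>0$ this argument breaks down. Even a symmetric fusion category need not map to $\sVec$, and the correct target is the Verlinde category $\Ver_p$ [O]. Moreover, the functor $\Omega\cS\to\Ver_p$ usually does not come from a separable algebra, and extension of scalars along such a functor can destroy semisimplicity. For instance, the tensor product of two copies of $\Vect$ over the fusion category $\Rep(\mu_p)$ is the category of modular representations of $\mathbb Z/p$. To our knowledge, the existence of fiber $2$-functors in characteristic $p$ has remained open, even for fusion $2$-categories.

Here we solve this problem, without assuming semisimplicity. We show that {\em every} fiber functor from $\Omega\cS$ to $\sVec$, to $\Ver_p$, or to the higher Verlinde category $\Ver_{p^\infty}$ extends uniquely to $\cS$ (Theorem \ref{main}). Hence every symmetric fusion $2$-category has a unique fiber $2$-functor to $2\Ver_p$. Using the recent proof of the Benson--Etingof--Ostrik conjecture for finite categories [CF,OA], we also get a unique fiber $2$-functor to $2\Ver_{p^\infty}$ whenever $\Omega\cS$ is finite (Theorem \ref{fiber}). Finally, we prove that for odd $p$ a symmetric fusion $2$-category already splits after a separable extension of scalars (Theorem \ref{sep}), and that this fails for $p=2$.

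The invertibility argument in Proposition \ref{inv} is modeled on [JY]. The idea that the Picard spectrum of a universal target is a character dual of the sphere spectrum comes from [FH] and from the program of Johnson-Freyd and Reutter.

\section{Preliminaries}

We fix an algebraically closed field $k$ of characteristic $p>0$. Tensor and multitensor categories are as in [EGNO], and tensor functors between symmetric categories are assumed symmetric. If $p=2$ then $\sVec$ means $\Vect$.

Let $\Rex$ be the $(2,1)$-category of small $k$-linear categories with finite colimits and right exact $k$-linear functors. It is presentable, and its Kelly tensor product $\boxtimes$ preserves colimits in each variable (see [BBJ, Section 3] and [L, Section 4.8]). A symmetric tensor category $\cV$ is a commutative algebra in $\Rex$, and $\Mod_\cV$ denotes the $2$-category of $\cV$-modules in $\Rex$.

\begin{Definition}
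A symmetric tensor $2$-category is a small symmetric monoidal category $\cS$ enriched in $\Rex$ with the following properties: the categories $\Hom(X,Y)$ are abelian and locally finite, all $1$-morphisms have both adjoints, all objects have duals, and $\End(\id_\one)=k$.
\end{Definition}

Then $\Omega\cS:=\End(\one)$ is a symmetric tensor category, and composition with a $1$-morphism is exact. Each $\End(X)$ is a multitensor category, so its unit $\id_X$ is semisimple [EGNO, Theorem 4.3.8]. Symmetric fusion $2$-categories [DR,D] are examples; for them $\Omega\cS$ is a fusion category.

For an algebra $A$ in $\cV$, let $\cV_A$ be the category of right $A$-modules. The categories $\cV_A$ with $A$ separable form a symmetric tensor $2$-category $2\cV\subset\Mod_\cV$, with $\Omega(2\cV)=\cV$. For an abelian group $L$, let $2\cV[L]$ be the $2$-category of finitely supported $L$-graded objects of $2\cV$, with the untwisted convolution product. A {\em fiber $2$-functor} over $\cV$ is an enriched symmetric monoidal functor $\cS\to2\cV$. It {\em extends} the tensor functor $\Omega\cS\to\cV$ that it induces.

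If $p>2$ and $\cV\supset\sVec$, put $\Cl:=\cV_{C}$, where $C=k[x]/(x^2-1)$ with $x$ odd. Since $C\ot C\cong\End(k^{1|1})$, we have $\Cl\boxtimes_\cV\Cl\cong\cV$. The categorical dimension of $\Cl$ is $C/[C,C]$, which is the odd line. If $p=2$, put $\Cl:=\cV$.

We will extend scalars inside large $2$-categories. Let $\bM$ be a commutative $\Rex$-algebra in presentable $\infty$-categories. It is enriched in $\Rex$, and we call it {\em admissible} if $\Gamma:=\Hom(\one,-):\bM\to\Rex$ preserves colimits and commutes with the action of $\Rex$. For example, $\Mod_\cV$ is admissible. We use four formal facts.
\begin{enumerate}
\item[(A1)] There is a symmetric monoidal functor $\iota:\Mod_{\Gamma(\one)}\to\bM$, $N\mapsto N\boxtimes_{\Gamma(\one)}\one$. Applying $\Gamma$ to the bar construction gives $\Gamma(\iota N\ot X)=N\boxtimes_{\Gamma(\one)}\Gamma(X)$.
\item[(A2)] The modules over a commutative algebra $B$ in $\bM$ form an admissible $2$-category $\bM_B$, in which $\End(\one)=\Gamma(B)$.
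\item[(A3)] A decomposition of $1\in\End(\id_X)$ into $n$ orthogonal idempotents makes $X$ a module over $\Vect^n$, and so gives $X=\bigoplus_{j=1}^n X_j$. The inclusion of $X_j$ and the projection to $X_j$ are adjoint on both sides.
\item[(A4)] The enriched presheaves on $\cS$, under Day convolution, form an admissible $2$-category $\widehat\cS\supset\cS$. An enriched symmetric monoidal functor $\cS\to\bM$ extends to a colimit preserving morphism of commutative $\Rex$-algebras $\widehat\cS\to\bM$ [H].
\end{enumerate}

\begin{Lemma}\label{bar}
Let $\varepsilon:C\to\one$ be a morphism in a multitensor category, with image $e$, and suppose that $e\ot C=C$. Then the sequence
$$C\ot C\xrightarrow{\ \varepsilon\ot1-1\ot\varepsilon\ }C\longrightarrow e\longrightarrow0$$
is exact.
\end{Lemma}

\proof The first map lands in $K:=\ker\varepsilon$, and it maps $C\ot K$ onto $e\ot K=K$. \qed

\section{Fiber functors for tensor categories}

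Recall from [BEO] the chain of finite symmetric tensor categories $\sVec\subset\Ver_p\subset\Ver_{p^2}\subset\cdots$, with union $\Ver_{p^\infty}$. The category $\Ver_p$ is fusion, and equals $\sVec$ for $p\le3$.

\begin{Theorem}\label{known}
\begin{enumerate}
\item[(i)] {\rm [BEO]} A surjective tensor functor out of $\sVec$ or $\Ver_{p^n}$ is an equivalence. All invertible objects of $\Ver_{p^\infty}$ lie in $\sVec$.
\item[(ii)] {\rm ([O], [CEO1, Theorem 1.1])} A symmetric tensor category has a tensor functor to $\Ver_p$ if and only if it is Frobenius exact and of moderate growth; this holds for fusion categories. The functor is unique up to isomorphism.
\item[(iii)] {\rm [CF,OA]} A finite symmetric tensor category has a tensor functor to $\Ver_{p^\infty}$. It is unique up to isomorphism, by {\rm [CEO2]} together with {\rm [C,CFNO]}.
\end{enumerate}
\end{Theorem}

We also need a substitute for the determinant of an object.

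\begin{Lemma}\label{det}
Let $f\ne0$ be an object of a symmetric tensor category such that $f\ot f^*$ has moderate growth. Then there is an integer $d\ge1$, equal to $\dim(f)$ in $k$, such that $f^{\ot d}$ has an invertible subobject.
\end{Lemma}

\proof Let $a_n\in kS_n$ be the antisymmetrizer. By [CEO1, Proposition 4.7(3),(6)], $a_n$ kills $f^{\ot n}$ for large $n$. Let $d$ be maximal with $\Delta:=a_d(f^{\ot d})\ne0$. The partial trace of $a_{d+1}$ is $(\dim(f)-d)a_d$, so $d=\dim(f)$ in $k$.

Let $\tau\in S_{2d}$ exchange the two blocks of length $d$. The element $(\tau-1)(a_d\ot a_d)$ kills $(k^d)^{\ot2d}$, and the annihilator of this module is the two-sided ideal generated by $a_{d+1}$ [DP]. So this element kills $f^{\ot2d}$, that is, the symmetry of $\Delta\ot\Delta$ is the identity. By adjunction, the identity of $\Delta^*\ot\Delta$ factors through $\one$. Hence $\Delta$ is invertible. \qed

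\section{Applications to graded tensor categories}

For a symmetric tensor category $\cV$, let $P(\cV)$ be the group of invertible objects with trivial self-braiding.

\begin{Definition}
A symmetric tensor category $\cV$ is closed if:
\begin{enumerate}
\item[(C1)] every separable commutative algebra in $\cV$ is a product of copies of $\one$;
\item[(C2)] $\cV$ contains $\sVec$, and $P(\cV)$ is finite of odd order;
\item[(C3)] every symmetric tensor category which is faithfully graded by a nonzero cyclic group, and has trivial component $\cV$, contains an invertible object of nonzero degree.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{closed}
\begin{enumerate}
\item[(i)] The categories $\sVec$, $\Ver_p$ and $\Ver_{p^\infty}$ are closed, and $P=1$ for each of them.
\item[(ii)] If $p>2$, a symmetric fusion category which contains $\sVec$ and satisfies (C1) is closed.
\end{enumerate}
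\end{Theorem}

\proof Let $A$ be an indecomposable separable commutative algebra in $\cV'=\sVec$ or $\Ver_{p^n}$. Every $A$-module is a summand of a free one. So $\cV'_A$ is a tensor category, and the free module functor is a surjective tensor functor. By Theorem \ref{known}(i) it is an equivalence, whence $A=\one$. This gives (C1) in case (i), and Theorem \ref{known}(i) also gives (C2) with $P=1$. In case (ii), an element of $P(\cV)$ of prime order $r\ne p$ would generate $\Rep(\mathbb Z/r)$, whose regular algebra violates (C1). So $P(\cV)$ is a $p$-group, and (C2) holds.

It remains to prove (C3). Let $\cW$ be graded as in (C3), and let $f\ne0$ be homogeneous of degree a generator of the grading group. If this group is infinite, we are done by Lemma \ref{det}. Otherwise, passing to a subgroup, we may assume that it has prime order $r$.

Choose a finite tensor subcategory $\cV'\subset\cV$ containing $f\ot f^*$ and $f^{\ot r}$, taking $\cV'=\cV$ if $\cV$ is fusion. Let $\cW'$ be the tensor subcategory generated by $\cV'$ and $f$. Its trivial component is $\cV'$. The projective objects of $\cV'$ stay projective in $\cW'$, and every simple object of $\cW'$ is a quotient of some $T\ot f^{\ot m}$ with $T\in\cV'$ simple and $0\le m<r$. Hence $\cW'$ is finite. If $\cV$ is fusion, then $\cW'=\cW$ and $\one$ is projective, so $\cW$ is fusion. There are three cases.

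{\em Case 1: $\cV=\Ver_{p^\infty}$, or $p=2$ and $\cV=\Vect$.} By Theorem \ref{known}(ii),(iii) there is a tensor functor $\Phi:\cW'\to\cV$, and its restriction to $\cV'$ is isomorphic to the inclusion. Put $y:=\Phi(f)$. Then the algebra $A:=f\ot f^*$ is isomorphic to $y\ot y^*$. Using Lemma \ref{bar} we get
$$(y^*\ot_Af)\ot(f^*\ot_Ay)\cong y^*\ot_Ay\cong\one .$$
So $y^*\ot_Af$ is an invertible object of nonzero degree.

{\em Case 2: $p>2$, $\cV$ is fusion and $r=p$.} Take $f$ simple. Then $\dim(f)\ne0$ [EGNO, Proposition 4.8.4], so the integer $d$ of Lemma \ref{det} is prime to $r$. The invertible subobject of $f^{\ot d}$ therefore has nonzero degree.

{\em Case 3: $p>2$, $\cV$ is fusion and $r\ne p$.} Let $\Phi:\cW\to\Ver_p$ be a tensor functor, and let $G$ be its automorphism group scheme in $\Ver_p$. By [O], $\cW$ consists of the representations of $G$ on which the fundamental group of $\Ver_p$ acts canonically. Let $H:=G(k)$ be the finite group of tensor automorphisms of $\Phi$, and let $z\in H$ be the parity.

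The nontrivial simple objects of $\Ver_p$ have vanishing high symmetric powers. So $\mathcal O(G)$ is a product of local algebras with residue algebra $\one$, and its idempotents span the Hopf subalgebra of functions on $H$. Thus $\cW$ contains the category $\Rep(H,z)$ of superrepresentations of $H$ in which $z$ acts by parity. Since $r\ne p$, the grading defines a central element $\zeta\in H$ of order $r$. The algebra of functions on $H/\langle z,\zeta\rangle$ is an indecomposable separable commutative algebra of degree zero, so $H=\langle z,\zeta\rangle$ by (C1). Hence $H$ is abelian of order prime to $p$, and a character of $H$ which is nontrivial on $\zeta$ gives the required object. \qed

\section{Applications to $2$-categories}

Let $\cS$ be a symmetric tensor $2$-category, and put $\cE:=\Omega\cS$. For a dualizable object $X$ whose coevaluation $i_X:\one\to X\ot X^*$ has a right adjoint $i_X^R$, consider the monad
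$$A_X:=i_X^R\circ i_X .$$
It is an algebra in $\End(\one)$. The coevaluations of sums, products and duals are built from those of their constituents, so there are algebra isomorphisms
\begin{equation}\label{mult}
A_{X\oplus Y}\cong A_X\times A_Y,\qquad A_{X\ot Y}\cong A_X\ot A_Y,\qquad A_{X^*}\cong A_X .
\end{equation}
The equivalence $\End(X)\cong\Hom(\one,X\ot X^*)$ takes $\id_X$ to $i_X$. Hence for $Z\in\End(\one)$,
\begin{equation}\label{rep}
\Hom(Z,A_X)=\Hom(Z\ot\id_X,\id_X).
\end{equation}

\begin{Proposition}\label{etale}
For every $X\in\cS$, the algebra $A_X\in\cE$ is commutative and separable.
\end{Proposition}

\proof Under (\ref{rep}) the product is horizontal composition. Since the functor $Z\mapsto Z\ot\id_X$ is central, this product is commutative by the Eckmann--Hilton argument, as in [DMNO, Lemma 3.5].

Next let $Y\in\cS$ and $i:=i_Y$. We claim that every ideal $I\subset A_Y$ is a direct summand of the $A_Y$-module $A_Y$. The inclusion of $I$ corresponds by adjunction to a morphism $a:i\circ I\to i$. Since $\id_Y$ is semisimple, so is $i$. Thus the image of $a$ is the image of an idempotent $q\in\End(i)$. Now apply the exact functor $i^R\circ-$. It takes $a$ to the multiplication $A_Y\ot I\to A_Y$, whose image is $I$. So $I$ is the image of the idempotent module map $i^Rq$, as claimed.

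Take $Y=X\ot X$. By (\ref{mult}), the kernel of the multiplication $A_X\ot A_X\to A_X$ is a direct summand as a bimodule. This means that $A_X$ is separable. \qed

Fix a tensor functor $F:\cE\to\cV$. It makes $\iota\cV$ a commutative algebra in $\widehat\cS$. Let $\widehat\cS_\cV$ be the admissible $2$-category of its modules, and write $X_\cV:=\iota\cV\ot X$. By (A1) and (A2),
\begin{equation}\label{base}
\Hom(X_\cV,Y_\cV)=\cV\boxtimes_\cE\Hom(X,Y),\qquad X,Y\in\cS .
\end{equation}
At this point we do not know that these categories are abelian.

\begin{Proposition}\label{inv}
If $\cV$ satisfies (C1), then for every $X\in\cS$ the object $X_\cV$ is a finite direct sum of invertible objects.
\end{Proposition}

\proof By Proposition \ref{etale} and (C1), $A_{X_\cV}=F(A_X)\cong\one^n$. So $\End(\id_{X_\cV})=k^n$ by (\ref{rep}), and (A3) gives $X_\cV=\bigoplus_{j=1}^nX_j$. Each $X_j$ is dualizable. Its coevaluation $i_j:\one\to Z_j:=X_j\ot X_j^*$ is the composite of $i_{X_\cV}$ with a projection, so it has a right adjoint. By (\ref{mult}), $A_{X_j}=\one$ and $A_{Z_j}=\one$. Thus the unit $\id\to i_j^Ri_j$ is invertible, and $\End(\id_{Z_j})=k$. We must show that the counit $i_ji_j^R\to\id_{Z_j}$ is invertible.

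In the multitensor category $\End_\cS(X\ot X^*)$, let $C:=i_Xi_X^R$, and let $e$ be the image of the counit $\varepsilon:C\to\id$. Then $e$ is a direct summand of $\id$. The map $\varepsilon i_X$ is a split epimorphism, so $e\circ i_X=i_X$ and $e\circ C=C$. Lemma \ref{bar} now presents $e$ as the cokernel of $\varepsilon C-C\varepsilon$.

Extension of scalars preserves this cokernel, and so does passage to the block $Z_j\to Z_j$. We obtain a right exact sequence
$$\bigoplus_{l=1}^n i_j\,i_l^R\,i_l\,i_j^R\longrightarrow i_ji_j^R\longrightarrow e_j\longrightarrow0,$$
in which $e_j$ is a direct summand of $\id_{Z_j}$ and the second map is induced by the counit. On the summands with $l\ne j$, both $\varepsilon C$ and $C\varepsilon$ vanish. On the summand with $l=j$ they agree, because both are inverse to the isomorphism induced by the unit. So the first map is zero, and $i_ji_j^R\cong e_j$. This $1$-morphism is nonzero and $\id_{Z_j}$ is indecomposable, so $e_j=\id_{Z_j}$. Hence $i_j$ is an equivalence, and $X_j$ is invertible. \qed

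We next study invertible objects. Let $\bN$ be any admissible $2$-category for which $\cV=\Gamma(\one)$ is closed. Its invertible objects form a connective spectrum $\Pic(\bN)$. Here $\pi_1$ is the group of invertible objects of $\cV$, $\pi_2=k^\times$, and the higher homotopy groups vanish. Since $k^\times$ is divisible, there is a spectrum $J$ with $[T,J]=\Hom(\pi_2T,k^\times)$ for all spectra $T$. We have $\pi_2J=k^\times$ and $\pi_1J=\pi_0J=\mu_2(k)$. The identity of $k^\times$ defines a map
$$\chi:\Pic(\bN)\to J .$$

On $\pi_1$ the map $\chi$ is multiplication by the Hopf element $\eta$, which is the self-braiding. So it is onto, with kernel $P(\cV)$. On $\pi_0$ it is multiplication by $\eta^2$, which sends $X$ to the self-braiding of $\dim(X)\in\cV$. In particular, $\chi(\iota\Cl)$ generates $\mu_2(k)$.

Let $K(\bN):=\ker\pi_0\chi$. The connective cover of the fiber of $\chi$ has $\pi_0=K(\bN)$, $\pi_1=P(\cV)$, and no other homotopy groups. Its $k$-invariant lies in $\Hom(K(\bN)/2,P(\cV))$, which is zero by (C2). Choosing a splitting, we get a map of spectra $K(\bN)\to\Pic(\bN)$ whose composite with $\chi$ is null. We view it as a symmetric monoidal functor $l\mapsto X_l$ from the discrete group $K(\bN)$ to $\bN$.

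\begin{Proposition}\label{key}
Let $l\in K(\bN)$. If there is a nonzero $1$-morphism $f:\one\to X_l$ with a right adjoint, then $l=0$.
\end{Proposition}

\proof The object $B:=\bigoplus_{m\in\mathbb Zl}X_m$ is a commutative algebra. So $\cW:=\Gamma(B)=\bigoplus_m\Gamma(X_m)$ is a graded symmetric monoidal category in $\Rex$, with $\cW_0=\cV$. In $\bN_B$ the object $X_l\ot B$ is equivalent to the unit, and $f\ot B$ is the object $f\in\cW_l$. Since $f$ has an adjoint, it is dualizable in $\cW$. Taking powers of $f$ and $f^*$, we see that every component $\cW_m$ contains a nonzero dualizable object $h$.

We claim that $\cW$ is a tensor category. The evaluation map of $C:=h^*\ot h\in\cV$ is nonzero, hence onto. By Lemma \ref{bar}, every $g\in\cW_m$ is naturally the cokernel of
\begin{equation}\label{pres}
g\ot C\ot C\longrightarrow g\ot C .
\end{equation}
So the functor $-\ot h^*:\cW_m\to\cV$ is conservative. It is right exact and has a left adjoint, so Beck's theorem identifies it with the forgetful functor $\cV_{h\ot h^*}\to\cV$. Therefore $\cW$ is abelian and locally finite, and these functors are exact and faithful. They carry tensor products in $\cW$ to tensor products in $\cV$, so the product of $\cW$ is biexact. Both terms of (\ref{pres}) are products of $h$ with objects of $\cV$, so they are dualizable. By biexactness, the kernel of the dual map is a dual of $g$. This proves the claim.

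If $l\ne0$, then (C3) gives an invertible object of $\cW_m$ for some $m\ne0$. Such an object is an equivalence $\one\to X_m$. This is impossible, since $m$ is the class of $X_m$ in $\pi_0\Pic(\bN)$. \qed

We can now prove the main result.

\begin{Theorem}\label{main}
Let $\cS$ be a symmetric tensor $2$-category, let $\cV$ be closed, and let $F:\Omega\cS\to\cV$ be a tensor functor.
\begin{enumerate}
\item[(i)] There are an abelian group $L$ and an enriched symmetric monoidal functor $\tilde\omega:\cS\to2\cV[L]$ extending $F$ which induces equivalences
$$\cV\boxtimes_{\Omega\cS}\Hom(X,Y)\cong\Hom(\tilde\omega X,\tilde\omega Y).$$
The graded pieces of each $\tilde\omega X$ are finite direct sums of copies of $\cV$ and $\Cl$.
\item[(ii)] $F$ extends to a fiber $2$-functor $\cS\to2\cV$. If $P(\cV)=1$, the extension is unique up to equivalence.
\end{enumerate}
\end{Theorem}

\proof (i) Put $\bN:=\widehat\cS_\cV$. Let $Q\subset\pi_0\Pic(\bN)$ be the subgroup generated by $\iota\Cl$ and by the invertible summands of the objects $X_\cV$, $X\in\cS$. Put $L:=Q\cap K(\bN)$.

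For $l\in L$, the object $X_l$ is a direct summand of $X_\cV\ot\iota N$ for some $X\in\cS$ and $N\in\{\cV,\Cl\}$. The category $\Gamma(X_\cV\ot\iota N)=N\boxtimes_\cE\Hom(\one,X)$ is generated under finite colimits by the objects $u\boxtimes g$, where $u\in N$ is a free module and $g\in\Hom(\one,X)$. As $1$-morphisms these objects have right adjoints, and so do their projections to $X_l$. If $\Gamma(X_l)\ne0$, one of these projections is nonzero. So Proposition \ref{key} gives
\begin{equation}\label{van}
\Gamma(X_l)=0\quad\mbox{for all nonzero }l\in L .
\end{equation}

Let $\Mod_\cV^L$ be the $2$-category of $L$-graded objects of $\Mod_\cV$. The functor $l\mapsto X_l$ extends to a colimit preserving morphism of commutative $\Mod_\cV$-algebras
$$\Theta:\Mod_\cV^L\to\bN,\qquad (N_l)\mapsto\bigoplus_l\iota N_l\ot X_l .$$
Its right adjoint is $Y\mapsto(\Gamma(Y\ot X_{-l}))_l$. By (A1) and (\ref{van}) the unit of this adjunction is invertible, so $\Theta$ is fully faithful.

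Every element of $Q$ has the form $X_l$ or $\iota\Cl\ot X_l$ with $l\in L$. By Proposition \ref{inv}, each $X_\cV$ is therefore the image under $\Theta$ of a finite sum of homogeneous copies of $\cV$ and $\Cl$. Put $\tilde\omega X:=\Theta^{-1}(X_\cV)$. The statement about $\Hom$ categories is (\ref{base}).

(ii) Composing $\tilde\omega$ with the functor that forgets the grading gives an extension of $F$.

Now let $P(\cV)=1$, and let $\omega$ be any extension. Extend it to $\widehat\cS$ by (A4). Then $\omega(\iota\cV)=\cV\boxtimes_\cE\cV$, and this algebra maps to $\cV$ by multiplication. The formula
$$\omega'(Y):=\omega(Y)\boxtimes_{\cV\boxtimes_\cE\cV}\cV$$
defines a colimit preserving morphism of commutative $\Mod_\cV$-algebras $\omega':\bN\to\Mod_\cV$, with $\omega'(X_\cV)=\omega(X)$. Thus $\omega=\omega'\Theta\tilde\omega$.

The morphism $\omega'\Theta$ is determined by the map of spectra $\rho:L\to\Pic(\Mod_\cV)$, $l\mapsto\omega'(X_l)$. It is the functor forgetting the grading if $\rho$ is null, so it suffices to prove that $\rho$ is null. Since $\omega'$ is the identity on $\pi_2$, it commutes with $\chi$, and $\chi\rho$ is null. As $P(\cV)=1$, the map $\rho$ factors through the discrete group $K(\Mod_\cV)$. It remains to check that the resulting group homomorphism is zero.

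The category $\omega'(X_l)$ is a nonzero direct summand of $\omega(X)\boxtimes_\cV N$, which has the form $\cV_A$. The free module functor $\cV\to\cV_A$ has a right adjoint in $\Mod_\cV$, and its projection to any nonzero summand is nonzero. So the class of $\omega'(X_l)$ is zero, by Proposition \ref{key} applied to $\Mod_\cV$. \qed

\begin{Theorem}\label{fiber}
Let $\cS$ be a symmetric tensor $2$-category over $k$.
\begin{enumerate}
\item[(i)] $\cS$ has a fiber $2$-functor to $2\Ver_p$ if and only if $\Omega\cS$ is Frobenius exact and of moderate growth. In particular, every symmetric fusion $2$-category has one.
\item[(ii)] If $\Omega\cS$ is finite, then $\cS$ has a fiber $2$-functor to $2\Ver_{p^\infty}$.
\item[(iii)] If $\Omega\cS$ is a fusion category of nonzero global dimension, then $\cS$ has a fiber $2$-functor to $2\sVec$.
\end{enumerate}
In each case the fiber $2$-functor is unique up to equivalence.
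\end{Theorem}

\proof A fiber $2$-functor restricts to a tensor functor on $\Omega\cS$. Conversely, by Theorems \ref{closed}(i) and \ref{main}(ii), such a tensor functor extends uniquely. So (i) and (ii) follow from Theorem \ref{known}. In case (iii), $\Omega\cS$ is the representation category of a finite group of order prime to $p$, up to a change of symmetry by a central involution [EG, Theorem 5.4]. Hence its unique functor to $\Ver_p$ lands in $\sVec$. \qed

\begin{Remark}{\rm
The example $\cS=2\Ver_p$ shows that $2\sVec$ cannot serve as the target in (i) when $p\ge5$. Theorem \ref{main} also shows that the conjecture of [BEO] for all categories of moderate growth is equivalent to its $2$-categorical analogue.}
\end{Remark}

Say that $\cS$ {\em splits} over $\cV$ if the conclusion of Theorem \ref{main}(i) holds. In odd characteristic, a fusion $2$-category can be split without any inseparable extension of scalars.

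\begin{Theorem}\label{sep}
Let $p>2$, and let $\Omega\cS$ be a fusion category. Then there is an indecomposable separable commutative algebra $R$ in $\Omega\cS\boxtimes\sVec$ such that $\cS$ splits over $(\Omega\cS\boxtimes\sVec)_R$.
\end{Theorem}

\proof Start with $\cV:=\Omega\cS\boxtimes\sVec$. If $\cV$ has an indecomposable separable commutative algebra $A\ne\one$, replace $\cV$ by $\cV_A$. This is again a symmetric fusion category containing $\sVec$, and its Frobenius--Perron dimension is at most half that of $\cV$. So the process stops at a category satisfying (C1). By transitivity of separability, this category has the stated form. It is closed by Theorem \ref{closed}(ii), so Theorem \ref{main}(i) applies. \qed

\begin{Remark}{\rm
Theorem \ref{sep} is false for $p=2$. Take the Picard groupoid with objects $\one$ and $X$, automorphism groups $\mathbb Z/2$, $X\ot X=\one$, and nontrivial self-braiding of $X$. Replacing each automorphism group by the category of $\mathbb Z/2$-graded vector spaces gives a symmetric tensor $2$-category with $\cE=\Rep(\mu_2)$. In it, $\dim(X)$ is the nontrivial simple object of $\cE$. Since $\mu_2$ is connected, $\cE$ satisfies (C1), so the only choice of $R$ is $\one$. But every object of $2\cE$ is a sum of copies of $\cE$, because the module category $\Vect$ is not separable. Its dimension is therefore a sum of copies of $\one$. So the identity of $\cE$ does not even extend to a fiber $2$-functor to $2\cE$.}
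\end{Remark}

\end{document}
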